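\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\1}{\mathbf 1}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\dif}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\Tr}{Tr}

\title[The Petz remainder in quantum SSA]{The Optimal Petz Remainder in the\\ Strong Subadditivity of Quantum Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Resolvent calculus is used to determine how well the Petz map reconstructs a state which saturates strong subadditivity to within $\eps$. If one of the two outer systems has dimension at most $d$, the worst-case infidelity and squared trace distance are both of order $\min\{1,\eps\log(d/\eps)\}$. For the infidelity the optimal leading constant is $2/\pi^2$. In particular, the Petz map obeys no dimension-free recovery bound. We also find the exact dimension-free worst-case fidelity of every average of rotated Petz maps.
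\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some background}\hfill\\[-2ex]

Let $\rho=\rho_{123}$ be a state on a product $\HH_1\otimes\HH_2\otimes\HH_3$ of spaces of finite dimensions $d_1,d_2,d_3$. Its conditional mutual information is
\begin{equation}
I(\rho):=S_{12}+S_{23}-S_2-S_{123},
\end{equation}
where $S_{12}=S(\rho_{12})=-\Tr\rho_{12}\log\rho_{12}$, and so on. Strong subadditivity (SSA), proved by E.H. Lieb and M.B. Ruskai \cite{LR}, is the statement that $I(\rho)\ge0$. M. Aizenman and G. Cipolloni \cite{AC} derived it, along with the concavity theorems behind it, from elementary calculations with resolvents. Calculations of that kind are used here to find the size of the remainder in this inequality.

The natural form of a remainder is suggested by the case of equality. By a theorem of D. Petz \cite{Pet86,Pet03}, $I(\rho)=0$ if and only if $\rho$ coincides with its reconstruction
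\begin{equation}
\rho^{(0)}:=\rho_{23}^{1/2}\rho_2^{-1/2}\,\rho_{12}\,\rho_2^{-1/2}\rho_{23}^{1/2}.
\end{equation}
This led I. Kim, L. Zhang and others to conjecture bounds such as
\begin{equation}\label{eq:conj}
I(\rho)\ge-\log F(\rho,\rho^{(0)})\qquad\text{or}\qquad I(\rho)\ge c\,\|\rho-\rho^{(0)}\|_1^2
\end{equation}
(cf.\ \cite{BSW,LW}). Here $c>0$ is a universal constant and $F(\rho,\sigma):=\|\rho^{1/2}\sigma^{1/2}\|_1^2$ is the fidelity.

O. Fawzi and R. Renner \cite{FR} proved such bounds with a modified reconstruction. Following M. Wilde \cite{Wil}, the modification may be expressed through the rotated states
\begin{equation}
\rho^{(t)}:=\rho_{23}^{1/2+it}\rho_2^{-1/2-it}\,\rho_{12}\,\rho_2^{-1/2+it}\rho_{23}^{1/2-it},\qquad t\in\R .
\end{equation}
Junge, Renner, Sutter, Wilde and Winter \cite[Theorem 2.1]{JRSWW} showed that for every state
\begin{equation}\label{eq:JRSWW}
I(\rho)\ \ge\ -\int_\R\log F(\rho,\rho^{(t)})\,\beta(t)\,\dif t,\qquad \beta(t):=\frac{\pi}{2\cosh^2(\pi t)}
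\end{equation}
(their rotation parameter is $2t$). A related bound is found in \cite{SBT}, and exact integral formulas for $I(\rho)$ in \cite{Yan,Zho}.

An average over $t$ says nothing directly about $t=0$. Bounds for the Petz map itself were obtained by E. Carlen and A. Vershynina \cite{CV}, in the more general setting of the monotonicity of relative entropy, with constants depending on small eigenvalues. L. Gao and M. Wilde \cite{GW} brought the trace-norm error to nearly square-root order, with constants involving a R\'enyi divergence. Recently T.-H. Yang \cite{Yan} reached the square-root order for faithful states, with prefactors depending on the number of distinct eigenvalues or on logarithms of spectral quantities. In the other direction, S. Bhattacharya \cite{Bha} disproved the analogue for general channels of the first bound in \eqref{eq:conj}. To our knowledge it has remained open whether the loss in the known estimates is necessary, and even whether $I(\rho)\to0$ forces $\|\rho-\rho^{(0)}\|_1\to0$ uniformly in the dimensions.

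\subsection{Outline of the results}\hfill\\[-2ex]

Our main result, Theorem~\ref{thm:main}, answers these questions. For $d\ge2$ and $0<\eps\le1$,
\begin{equation}\label{eq:summary}
\sup\big\{1-F(\rho,\rho^{(0)})\ :\ I(\rho)\le\eps,\ \min\{d_1,d_3\}\le d\big\}\ \asymp\ \min\Big\{1,\ \eps\log\frac d\eps\Big\}
\end{equation}
up to universal constants, and the same holds for $\|\rho-\rho^{(0)}\|_1^2$. The upper bound holds with the leading constant $2/\pi^2$, which cannot be lowered. Thus \eqref{eq:conj} fails for every $c>0$, and there are states with $I(\rho)\to0$ and $F(\rho,\rho^{(0)})\to0$.

Theorem~\ref{thm:mix} then gives the exact worst-case fidelity of $\int\rho^{(t)}\mu(\dif t)$, over all dimensions, for every probability measure $\mu$. A dimension-free guarantee exists precisely when $\mu$ is absolutely continuous, and the weight $\beta$ of \eqref{eq:JRSWW} is the unique best choice.

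The upper bound in \eqref{eq:summary} is proved by the method of \cite{CV,GW}, with cutoffs adapted to the dimension, and no novelty is claimed for that method. The new part is the construction of states which saturate it. The tools for that are prepared in Sections~\ref{sec:transfer} and~\ref{sec:res}.

\section{From pairs of states to tripartite states}\label{sec:transfer}

\subsection{Conventions}\hfill\\[-2ex]

Logarithms are natural, powers of positive matrices are taken on their supports, and tensor factors $\1$ are usually omitted. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm and $D(\omega\|\tau)=\Tr\omega(\log\omega-\log\tau)$ for the relative entropy.

The following facts are standard (cf.\ \cite{Wat}). Quantum channels do not increase $D$ or the trace distance, and do not decrease $F$. The fidelity is concave in each argument, and $\frac14\|\omega-\tau\|_1^2\le1-F(\omega,\tau)$. We also use that, for states with $\operatorname{supp}\omega\subset\operatorname{supp}\tau$,
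\begin{equation}\label{eq:renyi}
\|\omega^{1/2}-\tau^{1/2}\|_2^2\ \le\ -2\log\Tr\omega^{1/2}\tau^{1/2}\ \le\ D(\omega\|\tau)\ \le\ \log\Tr\omega^2\tau^{-1}.
\end{equation}
The first step is $1-x\le-\log x$, and the other two are Jensen's inequality in the eigenbases of $\omega$ and $\tau$.

For a state $\tau$ of the systems $2$ and $3$, let
\[
T_t[\tau]:=\tau^{1/2+it}\tau_2^{-1/2-it},
\]
so that $\rho^{(t)}=T_t[\rho_{23}]\,\rho_{12}\,T_t[\rho_{23}]^*$. If $\tau_2>0$ then $\Tr_3T_t[\tau]^*T_t[\tau]=\1$. Hence, for $Y$ acting on $\HH_2$ or on $\HH_{12}$,
\begin{equation}\label{eq:iso}
\|T_t[\tau]\,(Y\otimes\1_3)\|_2=\|Y\|_2 .
\end{equation}

\subsection{Changing the reference state}\hfill\\[-2ex]

Although $T_t[\tau]$ involves an inverse, its dependence on $\tau$ can be controlled without reference to small eigenvalues.

\begin{lem}\label{lem:ref}
For any state $\rho$ on $\HH_{123}$ and any state $\tau$ on $\HH_{23}$ with $\tau_2>0$,
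\[
\big\|\big(T_t[\rho_{23}]-T_t[\tau]\big)\rho_{12}^{1/2}\big\|_2\le\sqrt{1+4t^2}\,\Big(\|\rho_{23}^{1/2}-\tau^{1/2}\|_2+\|\rho_2^{1/2}-\tau_2^{1/2}\|_2\Big).
\]
\end{lem}

\begin{proof}
The operator $K=T_t[\rho_{23}]-T_t[\tau]$ acts on $\HH_{23}$, so the square of the left side is $\Tr_{23}K^*K\rho_2$. The left side is therefore the Hilbert--Schmidt norm, over $\HH_{23}$, of
\[
K\rho_2^{1/2+it}=\big(\rho_{23}^{1/2+it}-\tau^{1/2+it}\big)-T_t[\tau]\big(\rho_2^{1/2+it}-\tau_2^{1/2+it}\big).
\]
In the norm of the second term the factor $T_t[\tau]$ is removed by \eqref{eq:iso}. For self-adjoint $A,A'$ with eigenpairs $(a_j,u_j)$ and $(a'_k,u'_k)$, and any function $\psi$,
\[
\|\psi(A)-\psi(A')\|_2^2=\sum_{j,k}|\psi(a_j)-\psi(a'_k)|^2|\langle u_j,u'_k\rangle|^2\le\operatorname{Lip}(\psi)^2\,\|A-A'\|_2^2 .
\]
We apply this to $\psi(x)=x^{1+2it}$, whose Lipschitz constant on $[0,\infty)$ is $\sqrt{1+4t^2}$.
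\end{proof}

\subsection{A transfer principle}\hfill\\[-2ex]

Examples are easier to build when the reference state need not be a marginal of the state being recovered. By a \emph{pair} we mean two states $\omega,\tau$ on a space $\KK_2\otimes\KK_3$ with $\operatorname{supp}\omega\subset\operatorname{supp}\tau$ and $\tau_2>0$. To a pair we attach
\[
\delta:=D(\omega\|\tau)-D(\omega_2\|\tau_2),\qquad Q:=\Tr\omega^2\tau^{-1},\qquad\omega^{(t)}:=T_t[\tau]\,\omega_2\,T_t[\tau]^* .
\]
The next statement converts a pair into a tripartite state. Its proof combines the convex split of Anshu, Devabathini and Jain \cite{ADJ} with superdense coding \cite{BW}.

\begin{prop}\label{prop:transfer}
For any pair and any integer $d\ge2$ there are a state $\rho$ with $d_1=d$, and a channel $\Lambda$ from $\HH_{123}$ to $\KK_2\otimes\KK_3$, such that $I(\rho)\le\delta$, $\Lambda(\rho)=\omega$, and for all $t\in\R$
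\begin{equation}\label{eq:transfer}
\big\|\Lambda(\rho^{(t)})-\omega^{(t)}\big\|_1\le\frac4d\sqrt{(1+4t^2)\,Q}.
\end{equation}
\end{prop}

\begin{proof}
Let $N=d^2$ and, for $x=1,\dots,N$,
\[
\sigma^x:=\tau^{\otimes(x-1)}\otimes\omega\otimes\tau^{\otimes(N-x)},\qquad\bar\sigma:=\frac1N\sum_x\sigma^x,\qquad\theta:=\tau^{\otimes N}.
\]
The trace $\Tr\sigma^x\sigma^y\theta^{-1}$ equals $Q$ if $x=y$ and $1$ otherwise. By monotonicity and \eqref{eq:renyi},
\begin{equation}\label{eq:split}
D(\bar\sigma_2\|\theta_2)\le D(\bar\sigma\|\theta)\le\log\Big(1+\frac{Q-1}N\Big)\le\frac Q{d^2}.
\end{equation}

Let $P_1,\dots,P_N$ be the projections onto the vectors of a maximally entangled orthonormal basis of $\C^d\otimes\C^d$. We set
\[
\rho:=\frac1N\sum_xP_x\otimes\sigma^x,\qquad\HH_1=\C^d,\quad\HH_2=\C^d\otimes\KK_2^{\otimes N},\quad\HH_3=\KK_3^{\otimes N}.
\]
Then $\rho_{23}=d^{-1}\1\otimes\bar\sigma$. Since $D(\sigma^x\|\theta)=D(\omega\|\tau)$ for each $x$,
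\[
S_{23}-S_{123}=-\log d+S(\bar\sigma)-\frac1N\sum_xS(\sigma^x)=-\log d+D(\omega\|\tau)-D(\bar\sigma\|\theta).
\]
Likewise $S_2-S_{12}=-\log d+D(\omega_2\|\tau_2)-D(\bar\sigma_2\|\theta_2)$. Subtracting, and using the first inequality in \eqref{eq:split}, gives $I(\rho)\le\delta$.

Let $\Lambda$ perform the measurement $\{P_x\}$ and, on the outcome $x$, retain only the $x$-th copy of $\KK_2\otimes\KK_3$. Clearly $\Lambda(\rho)=\omega$. Consider
\[
X=T_t[\rho_{23}]\,\rho_{12}^{1/2},\qquad Y=T_t[d^{-1}\1\otimes\theta]\,\rho_{12}^{1/2}=T_t[\tau]^{\otimes N}\rho_{12}^{1/2}.
\]
Both have Hilbert--Schmidt norm one, and $XX^*=\rho^{(t)}$. Since $T_t[\tau]\tau_2T_t[\tau]^*=\tau$, the state $YY^*$ is obtained from $\rho$ by replacing $\omega$ with $\omega^{(t)}$. Thus $\Lambda(YY^*)=\omega^{(t)}$. Lemma~\ref{lem:ref}, \eqref{eq:renyi} and \eqref{eq:split} give $\|X-Y\|_2\le2\sqrt{(1+4t^2)Q}/d$. The claim follows from $\|XX^*-YY^*\|_1\le2\|X-Y\|_2$.
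\end{proof}

\section{Two resolvent calculations}\label{sec:res}

\subsection{A spectrum with many scales}\hfill\\[-2ex]

The weight $\beta$ has the Fourier transform
\[
\widehat\beta(y)=\int_\R e^{iyt}\beta(t)\,\dif t=\frac{y/2}{\sinh(y/2)} .
\]
This function is even, decreases on $[0,\infty)$, and has integral $2\pi\beta(0)=\pi^2$. It also appears in a product of resolvents: for $b,b'>0$,
\[
\int_0^\infty\frac{\sqrt{bb'}}{(b+s)(b'+s)}\,\dif s=\widehat\beta\big(\log(b/b')\big).
\]
Expanding in an eigenbasis, one gets for any matrix $B>0$ and vectors $\xi,\phi$
\begin{equation}\label{eq:J}
J(\xi,\phi):=\int_0^\infty\big|\langle\xi,B^{1/2}(B+s)^{-1}\phi\rangle\big|^2\dif s=\int_\R\big|\langle\xi,B^{-it}\phi\rangle\big|^2\beta(t)\,\dif t .
\end{equation}
All our examples rest on the fact that the last integral can be small while its integrand is of order one at $t=0$.

\begin{lem}\label{lem:scales}
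For each integer $L\ge1$ there are a matrix $B>0$ on $\C^{L^2}$ with $\Tr B=1$, and a unit vector $\phi$, such that
\begin{equation}\label{eq:scales}
\|B^{-1}\|\le Le^L,\qquad J(\phi,\phi)\le\frac{\pi^2}L+\frac1{L^2}\le\frac{11}L .
\end{equation}
\end{lem}

\begin{proof}
Let $n=L^2$ and $\phi=n^{-1/2}(1,\dots,1)$. Let $B$ be diagonal, with entries proportional to $e^{-k/L}$, $k=1,\dots,n$. The first bound holds because $\sum_{k\ge1}e^{-k/L}\le L$. For the second,
\[
J(\phi,\phi)=\frac1{n^2}\sum_{k,l=1}^n\widehat\beta\Big(\frac{k-l}L\Big)\le\frac1n\sum_{k\in\mathbb Z}\widehat\beta\Big(\frac kL\Big)\le\frac{1+\pi^2L}n .\qedhere
\]
\end{proof}

\subsection{Rank one perturbations}\hfill\\[-2ex]

In the following two pairs the system $3$ is a classical bit.

\begin{lem}\label{lem:pairs}
Let $B>0$ with $\Tr B=1$, let $\|\phi\|=1$, and let $\kappa:=\|\xi\|^2<1$. Put $v=B^{1/2}\xi$ and $p(t)=|\langle\xi,B^{-it}\phi\rangle|^2$.
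\begin{enumerate}
\item[(a)] The pair
\[
\omega=\proj\phi\otimes\proj0,\qquad\tau=(B-\proj v)\otimes\proj0+\proj v\otimes\proj1
\]
has $\delta\le J(\xi,\phi)/(1-\kappa)$. In $\omega^{(t)}$ the bit equals $0$ with probability $1-p(t)$.
\item[(b)] The pair
\[
\omega=\proj\phi\otimes\tfrac12\1,\qquad\tau=\tfrac12(B-\proj v)\otimes\proj0+\tfrac12(B+\proj v)\otimes\proj1
\]
has $\delta\le\kappa J(\xi,\phi)/(1-\kappa^2)$. In $\omega^{(t)}$ the bit equals $0$ with probability $\frac12(1-p(t))$.
\end{enumerate}
In both cases $Q\le\|B^{-1}\|/(1-\kappa)$.
\end{lem}

\begin{proof}
In both cases $\tau_2=B$. The inequality $B\pm\proj v\ge(1-\kappa)B$ shows that these are pairs, and gives the bound on $Q$. If $A$ denotes the block of $\tau$ at the value $0$ of the bit, the probability of that value in $\omega^{(t)}$ is $\langle B^{-1/2-it}\phi,A\,B^{-1/2-it}\phi\rangle$. This gives the stated probabilities.

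To evaluate $\delta$, let
\[
g(s)=\langle v,(B+s)^{-1}\phi\rangle,\qquad m(s)=\langle v,(B+s)^{-1}v\rangle\in[0,\kappa],
\]
and note that $\int_0^\infty|g|^2\dif s=J(\xi,\phi)$. For $\lambda=\pm1$ the resolvent identity yields
\[
(B-\lambda\proj v+s)^{-1}-(B+s)^{-1}=\frac\lambda{1-\lambda m(s)}\,(B+s)^{-1}\proj v(B+s)^{-1}.
\]
Combining this with
\begin{equation}\label{eq:log}
\log x=\int_0^\infty\Big(\frac1{1+s}-\frac1{x+s}\Big)\dif s
\end{equation}
we obtain
\[
\delta_\lambda:=\big\langle\phi,\big[\log B-\log(B-\lambda\proj v)\big]\phi\big\rangle=\int_0^\infty\frac{\lambda\,|g(s)|^2}{1-\lambda m(s)}\,\dif s .
\]
In case (a), $\delta=\delta_1$. In case (b), $\delta=\frac12(\delta_1+\delta_{-1})=\int_0^\infty|g|^2\,m\,(1-m^2)^{-1}\dif s$. Both bounds now follow from $0\le m\le\kappa$.
\end{proof}

\section{Application to the Petz map}

\subsection{Strong subadditivity with a remainder}\hfill\\[-2ex]

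We begin with the upper bound. The isometry $V$ below is due to Petz \cite{Pet03}, and the identity \eqref{eq:square} is Lemma 2.1 of \cite{CV}. The division of the resolvent integral into three ranges follows \cite{GW}.

\begin{thm}\label{thm:upper}
Every state satisfies $I(\rho)\ge0$. If $\min\{d_1,d_3\}\le d$ and $I(\rho)\le\eps$, with $0<\eps\le d$, then
\begin{equation}\label{eq:upper}
\tfrac14\|\rho-\rho^{(0)}\|_1^2\ \le\ 1-F(\rho,\rho^{(0)})\ \le\ \frac\eps{\pi^2}\Big(\sqrt{2\log(d/\eps)}+4\Big)^2 .
\end{equation}
\end{thm}

\begin{proof}
Let $X=\rho_{23}^{1/2}\rho_2^{-1/2}\rho_{12}^{1/2}$, so that $XX^*=\rho^{(0)}$ and $\|X\|_2=1$. Then
\[
\sqrt{F(\rho,\rho^{(0)})}=\|\rho^{1/2}X\|_1\ge\operatorname{Re}\Tr\rho^{1/2}X=1-\tfrac12\|\rho^{1/2}-X\|_2^2,
\]
and hence $1-F\le2(1-\sqrt F)\le\|\rho^{1/2}-X\|_2^2$. It thus suffices to prove that $I(\rho)\ge0$ and that for $0<a\le1$
\begin{equation}\label{eq:param}
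\pi\,\|\rho^{1/2}-X\|_2\le\sqrt{2I(\rho)\log(1/a)}+4\sqrt{ad},
\end{equation}
since one may then take $a=\eps/d$.

Interchanging the systems $1$ and $3$ replaces $X$ by $X^*$ and leaves both sides of \eqref{eq:param} unchanged. So we may assume that $d_1\le d$. We may also assume that $\rho>0$. Indeed, if strictly positive states converge to $\rho$ then their entropies converge, and by \eqref{eq:iso} and Lemma~\ref{lem:ref} so do the corresponding matrices $X$.

For matrices $Z$ on $\HH_{123}$ and $Y$ on $\HH_{12}$, regarded as vectors with the Hilbert--Schmidt inner product, define
\[
\Delta Z=\rho_{23}Z\rho^{-1},\qquad\Delta_0Y=\rho_2Y\rho_{12}^{-1},\qquad VY=Y\rho_{12}^{-1/2}\rho^{1/2}.
\]
The maps $\Delta$ and $\Delta_0$ are strictly positive. Taking the partial trace over $\HH_3$ shows that $\|VY\|_2=\|Y\|_2$ and $\langle VY,\Delta VY\rangle=\langle Y,\Delta_0Y\rangle$. Also, $V$ maps $\Omega_0:=\rho_{12}^{1/2}$ to $\Omega:=\rho^{1/2}$. For $s>0$ let
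\[
w_s:=(\Delta+s)^{-1}\Omega-V(\Delta_0+s)^{-1}\Omega_0 .
\]
Expanding the quadratic form, and using these properties of $V$, one finds
\begin{equation}\label{eq:square}
j(s):=\langle\Omega,(\Delta+s)^{-1}\Omega\rangle-\langle\Omega_0,(\Delta_0+s)^{-1}\Omega_0\rangle=\langle w_s,(\Delta+s)w_s\rangle\ge\|\Delta^{1/2}w_s\|_2^2 .
\end{equation}
Since $\langle\Omega,(\log\Delta)\Omega\rangle=S_{123}-S_{23}$ and $\langle\Omega_0,(\log\Delta_0)\Omega_0\rangle=S_{12}-S_2$, formula \eqref{eq:log} gives
\begin{equation}\label{eq:Iint}
I(\rho)=\int_0^\infty j(s)\,\dif s\ \ge\ 0 .
\end{equation}
Furthermore $X=\Delta^{1/2}V\Delta_0^{-1/2}\Omega_0$. Hence, by $x^{-1/2}=\pi^{-1}\int_0^\infty(x+s)^{-1}s^{-1/2}\dif s$,
\begin{equation}\label{eq:Xint}
\pi\,\|\rho^{1/2}-X\|_2=\Big\|\int_0^\infty\Delta^{1/2}w_s\,\frac{\dif s}{\sqrt s}\Big\|_2\le\int_0^\infty\sqrt{\frac{j(s)}s}\,\dif s .
\end{equation}

The dimension enters only at the two ends of this integral. Averaging $\rho$ over the $d_1^2$ Weyl unitaries of $\HH_1$, one of which is $\1$, yields $d_1^{-1}\1\otimes\rho_{23}$. Thus $\rho\le d_1\,\1\otimes\rho_{23}$, or equivalently $\rho^{1/2}\rho_{23}^{-1}\rho^{1/2}\le d_1$. It follows that
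\[
j(s)\le\langle\Omega,\Delta^{-1}\Omega\rangle=\Tr\rho^2\rho_{23}^{-1}\le d .
\]
We also have
\[
j(s)\le\frac1s-\langle\Omega_0,(\Delta_0+s)^{-1}\Omega_0\rangle\le\frac{\langle\Omega_0,\Delta_0\Omega_0\rangle}{s^2}=\frac{d_1}{s^2}\le\frac d{s^2}.
\]
So each of the ranges $s<a$ and $s>1/a$ contributes at most $2\sqrt{ad}$ to \eqref{eq:Xint}. By the Cauchy--Schwarz inequality and \eqref{eq:Iint}, the remaining range contributes at most $\sqrt{2I(\rho)\log(1/a)}$. This proves \eqref{eq:param}.
\end{proof}

\subsection{An example with two classical bits}\hfill\\[-2ex]

The factor $\log(1/\eps)$ in \eqref{eq:upper} is needed even when both outer systems are bits. This example alone disproves \eqref{eq:conj} for every $c>0$.

\begin{prop}\label{prop:bits}
For each $0<\eps\le1$ there is a state with $d_1=d_3=2$ such that
\[
I(\rho)\le\eps,\qquad\|\rho-\rho^{(0)}\|_1^2\ge\frac{\eps\log(e/\eps)}{1536}.
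\]
\end{prop}

\begin{proof}
Let $L=1+\lfloor\frac12\log(1/\eps)\rfloor$ and $\kappa=\sqrt{\eps L/512}$. With $B,\phi$ from Lemma~\ref{lem:scales} and $z=\sqrt\kappa\,B^{1/4}\phi$, define on $\HH_2=\C\oplus\C^{L^2}$
\[
M(r):=\frac12\begin{pmatrix}1&r\,z^*\\ r\,z&B\end{pmatrix},\qquad\text{and let}\qquad q(s):=\frac{\langle z,(B+s)^{-1}z\rangle}{1+s}.
\]
By \eqref{eq:scales} and $L^2\le e^L$, we have $\kappa^2\|B^{-1}\|\le\eps e^{2L}/512\le e^2/512<1/64$. Therefore
\begin{equation}\label{eq:q}
0\le q(s)\le\kappa\|B^{-1/2}\|\le\frac18,\qquad\int_0^\infty q(s)^2\,\dif s\le\kappa^2J(\phi,\phi)\le\frac{11\,\eps}{512}.
\end{equation}
For $|r|\le2$ the Schur complement $1-r^2q(0)$ is positive, so $M(r)$ is a strictly positive state. We take
\[
\rho:=\frac14\sum_{x,y=\pm1}\proj x\otimes M(x+y)\otimes\proj y .
\]
Since $M$ is affine in $r$, the marginals are
\[
\rho_{12}=\frac12\sum_x\proj x\otimes M(x),\qquad\rho_{23}=\frac12\sum_yM(y)\otimes\proj y,\qquad\rho_2=M(0).
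\]

For two strictly positive states on the same space, integrating the logarithms of the eigenvalues gives
\[
S(M)-S(M')=\int_0^\infty\log\frac{\det(M+s)}{\det(M'+s)}\,\dif s .
\]
By the Schur complement formula, $\det(M(r)+s/2)=(1-r^2q(s))\det(M(0)+s/2)$. Thus
\[
e(r):=S(M(r))-S(M(0))=\frac12\int_0^\infty\log\big(1-r^2q(s)\big)\dif s .
\]
Now $\log(1-q)\le-q$, and $-\log(1-4q)\le4q+16q^2$ for $0\le q\le1/8$. Together with \eqref{eq:q} this gives
\[
I(\rho)=2e(1)-\tfrac12e(2)=\int_0^\infty\Big[\log(1-q)-\tfrac14\log(1-4q)\Big]\dif s\le4\int_0^\infty q^2\,\dif s\le\eps .
\]

The product $xy$ of the two bits has mean zero in $\rho$. With $W=M(1)-M(0)$, its mean in $\rho^{(0)}$ is
\[
\frac14\sum_{x,y}xy\,\Tr\big[M(y)M(0)^{-1/2}M(x)M(0)^{-1/2}\big]=\Tr\big[(WM(0)^{-1/2})^2\big]=\langle z,B^{-1/2}z\rangle=\kappa .
\]
Hence $\|\rho-\rho^{(0)}\|_1^2\ge\kappa^2=\eps L/512$. Finally, $3L\ge\log(e/\eps)$.
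\end{proof}

\noindent{\bf Remark.} For $\rho=\sum_{x=1}^dp_x\proj x\otimes\sigma^x$, the quantity $I(\rho)$ is the gap in the Lieb--Ruskai concavity of $\sigma\mapsto S(\sigma_{23})-S(\sigma_2)$ at the mixture $\sum_xp_x\sigma^x$. Theorem~\ref{thm:upper} is thus also a quantitative form of that concavity, uniform in $d_2$ and $d_3$. By Proposition~\ref{prop:bits} its order is optimal already at the midpoint of two states.

\subsection{The worst-case error}\hfill\\[-2ex]

Let $E(d,\eps)$ be the supremum of $1-F(\rho,\rho^{(0)})$ over all finite-dimensional states with $\min\{d_1,d_3\}\le d$ and $I(\rho)\le\eps$. Let $E_{\rm tr}(d,\eps)$ be the supremum of $\frac14\|\rho-\rho^{(0)}\|_1^2$ over the same states.

\begin{thm}\label{thm:main}
{\rm(a)} There is a universal $c>0$ such that for all integers $d\ge2$ and all $0<\eps\le1$
\begin{equation}\label{eq:order}
c\,\min\Big\{1,\ \eps\log\frac d\eps\Big\}\le E_{\rm tr}(d,\eps)\le E(d,\eps)\le\min\Big\{1,\ 4\eps\log\frac d\eps\Big\}.
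\end{equation}
{\rm(b)} For every $u>0$, with $\eps_d=\pi^2u/(2\log d)$,
\begin{equation}\label{eq:const}
\frac u{1+u}\le\liminf_{d\to\infty}E(d,\eps_d)\le\limsup_{d\to\infty}E(d,\eps_d)\le u .
\end{equation}
\end{thm}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:upper}. For (a) one uses $\log(d/\eps)\ge\log2$ and $\sqrt2+4/\sqrt{\log2}<2\pi$.

\emph{The lower bound in} (a). Fix $d_0\ge3$ such that
\begin{equation}\label{eq:d0}
4\sqrt{2(\log d)/d}\le d^{-1/4}/8\qquad\text{for all }d\ge d_0 .
\end{equation}
If $d<d_0$ or $\eps<d^{-1/2}$, then $\log(d/\eps)\le\max\{3,\log d_0\}\log(e/\eps)$, and Proposition~\ref{prop:bits} suffices.

In the remaining case let $L=\lfloor\log d\rfloor$ and $\kappa=\min\{\frac12,\sqrt{\eps L/15}\}$, and note that $\kappa\ge d^{-1/4}/4$. Take the pair of Lemma~\ref{lem:pairs}(b), with $B,\phi$ from Lemma~\ref{lem:scales} and $\xi=\sqrt\kappa\,\phi$. Then $p(0)=\kappa$, and
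\[
\delta\le\frac{\kappa^2}{1-\kappa^2}\cdot\frac{11}L\le\eps,\qquad Q\le2d\log d,\qquad\|\omega-\omega^{(0)}\|_1\ge\kappa .
\]
Proposition~\ref{prop:transfer} provides a state with $d_1=d$ and $I(\rho)\le\eps$. By \eqref{eq:transfer} and \eqref{eq:d0} it satisfies
\[
\|\rho-\rho^{(0)}\|_1\ge\|\omega-\Lambda(\rho^{(0)})\|_1\ge\kappa-4\sqrt Q/d\ge\kappa/2 .
\]
This gives the claim, since in the present case $L\ge\frac12\log d\ge\frac13\log(d/\eps)$.

\emph{The lower bound in} (b). Fix $\eta\in(0,1)$, let $L=\lfloor(2-\eta)\log d\rfloor$, and define $\kappa$ by $\kappa/(1-\kappa)=(1-\eta)u$. Take the pair of Lemma~\ref{lem:pairs}(a), again with $B,\phi$ from Lemma~\ref{lem:scales} and $\xi=\sqrt\kappa\,\phi$. As $d\to\infty$,
\[
\delta\le(1-\eta)u\Big(\frac{\pi^2}L+\frac1{L^2}\Big)=\Big(\frac{2-2\eta}{2-\eta}+o(1)\Big)\eps_d,\qquad\frac Q{d^2}\le\frac{L\,d^{-\eta}}{1-\kappa}\to0 .
\]
For large $d$ the state of Proposition~\ref{prop:transfer} therefore has $I(\rho)\le\eps_d$. Apply $\Lambda$ and read the bit. The outcome $0$ is certain in $\rho$, while in $\rho^{(0)}$ it has probability $1-\kappa+o(1)$. By the monotonicity of the fidelity, $1-F(\rho,\rho^{(0)})\ge\kappa-o(1)$. As $\eta\searrow0$, $\kappa$ tends to $u/(1+u)$.
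\end{proof}

The two bounds in \eqref{eq:const} agree to first order in $u$, and that identifies the constant.

\begin{cor}
If a bound $E(d,\eps)\le\eps\big(\sqrt{\gamma\log(d/\eps)}+C\big)^2$ holds for all $d\ge2$ and $0<\eps\le1$, then $\gamma\ge2/\pi^2$, which is the value in \eqref{eq:upper}. Moreover, for any positive sequence $(\eps_d)$, $E(d,\eps_d)\to0$ if and only if $\eps_d\log d\to0$, and $E(d,\eps_d)\to1$ if $\eps_d\log d\to\infty$.
\end{cor}

\begin{proof}
By \eqref{eq:const}, such a bound implies $u/(1+u)\le\gamma\pi^2u/2$ for all $u>0$, and we let $u\searrow0$. The other statements follow from \eqref{eq:order}, \eqref{eq:const} and the monotonicity of $E$ in $\eps$.
\end{proof}

\section{Application to averages of rotated Petz maps}

Since the Petz map has no dimension-free guarantee, one may ask how much averaging over $t$ is needed to obtain one. For a Borel probability measure $\mu$ on $\R$ and $\eps>0$, let
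\[
\rho^{(\mu)}:=\int\rho^{(t)}\mu(\dif t),\qquad\Phi_\mu(\eps):=\inf\big\{F(\rho,\rho^{(\mu)})\ :\ I(\rho)\le\eps\big\},
\]
where the infimum runs over states of all finite dimensions.

\begin{thm}\label{thm:mix}
For every $\mu$ and every $\eps>0$,
\begin{equation}\label{eq:mix}
\Phi_\mu(\eps)=\inf\Big\{\int e^{-h}\,\dif\mu\ :\ h:\R\to[0,\infty]\ \text{Borel},\ \int h\,\beta\,\dif t\le\eps\Big\}.
\end{equation}
\end{thm}

\begin{proof}
If $I(\rho)\le\eps$, then by \eqref{eq:JRSWW} the function $h(t)=-\log F(\rho,\rho^{(t)})$ is admissible. By concavity, $F(\rho,\rho^{(\mu)})\ge\int e^{-h}\dif\mu$. This proves ``$\ge$''.

For the converse, suppose first that $h=|f|^2$, where $f(t)=\sum_{k=1}^na_ke^{i\nu_kt}$ with real $\nu_k$, and that $\int h\beta\,\dif t<\eps$. Let $B$ be the diagonal state with entries proportional to $e^{-\nu_k}$. For a large integer $\ell$ put $\phi_k=n^{-1/2}$ and $\xi_k=\sqrt{n/\ell}\;\overline{a_k}$. In Lemma~\ref{lem:pairs}(a) we then have $p(t)=h(t)/\ell$ and $\kappa=O(1/\ell)$. By \eqref{eq:J} and the additivity of relative entropy, the tensor power $(\omega^{\otimes\ell},\tau^{\otimes\ell})$ of that pair has
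\[
\delta\le\frac1{1-\kappa}\int h\,\beta\,\dif t\le\eps
\]
once $\ell$ is large enough. Fix such an $\ell$. The event that all $\ell$ bits equal $0$ is certain in $\omega^{\otimes\ell}$. In the recovered state $(\omega^{(t)})^{\otimes\ell}$ its probability is $(1-h(t)/\ell)^\ell\le e^{-h(t)}$.

Apply Proposition~\ref{prop:transfer} to this tensor power, whose $Q$ does not depend on $d$. By the monotonicity of the fidelity, for every $d$
\[
\Phi_\mu(\eps)\le\int\min\Big\{1,\ e^{-h(t)}+\frac4d\sqrt{(1+4t^2)Q}\Big\}\,\mu(\dif t).
\]
Letting $d\to\infty$, dominated convergence gives $\Phi_\mu(\eps)\le\int e^{-h}\dif\mu$.

Next let $h$ be bounded, with $\int h\beta\,\dif t<\eps$. The functions $f$ considered above are dense in $L^2(\mu+\beta\,\dif t)$, because a finite complex measure with vanishing Fourier transform is zero. Choose $f_j\to\sqrt h$ in that space. Then $\int|f_j|^2\beta\,\dif t<\eps$ for large $j$. Since $z\mapsto e^{-|z|^2}$ is Lipschitz, $\int e^{-|f_j|^2}\dif\mu\to\int e^{-h}\dif\mu$, and the bound extends to $h$.

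Finally, any admissible $h$ is the pointwise limit, as $K\to\infty$, of the functions $(1-K^{-1})\min\{h,K\}$, to which the preceding case applies. Dominated convergence completes the proof.
\end{proof}

\begin{cor}
Let $\mu_{\rm ac}$ be the absolutely continuous part of $\mu$.
\begin{enumerate}
\item[(a)] $\lim_{\eps\searrow0}\Phi_\mu(\eps)=\mu_{\rm ac}(\R)$. Thus $I(\rho)\to0$ forces $F(\rho,\rho^{(\mu)})\to1$ uniformly in the dimensions if and only if $\mu$ is absolutely continuous. For singular $\mu$, such as a fixed mixture of finitely many rotations, $\Phi_\mu\equiv0$.
\item[(b)] For each $\eps>0$, $\Phi_\mu(\eps)\le e^{-\eps}$, with equality if and only if $\mu(\dif t)=\beta(t)\,\dif t$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Let $h=\infty$ on a Lebesgue null set carrying the singular part of $\mu$, and $h=0$ elsewhere. This shows that $\Phi_\mu(\eps)\le\mu_{\rm ac}(\R)$. Conversely, if $\int h_j\beta\,\dif t\to0$ then, as $\beta>0$, the functions $h_j$ tend to zero in $\mu_{\rm ac}$-measure. Hence $\liminf\int e^{-h_j}\dif\mu\ge\mu_{\rm ac}(\R)$.

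(b) The choice $h\equiv\eps$ gives the inequality. For $\mu=\beta\,\dif t$ it is optimal by Jensen's inequality. For any other $\mu$ there is a Borel set $A$ with $\mu(A)>b:=\int_A\beta\,\dif t$. The function $h=\eps+\eta(\1_A-b)$ is admissible for $0<\eta<\eps$, and
\[
\int e^{-h}\,\dif\mu=e^{-\eps}\big[1-\eta\,(\mu(A)-b)+O(\eta^2)\big]<e^{-\eps}
\]
for small $\eta$.
\end{proof}

Two questions are not settled here. The states used in Theorem~\ref{thm:main}(b) have $d_1=d$, but their $d_2$ and $d_3$ are at least exponential in $d^2$. The worst case under a bound on all three dimensions may therefore be smaller. Also, for fixed $d$ and $\eps\to0$, Theorem~\ref{thm:main} gives the order $\eps\log(1/\eps)$ but not its coefficient.

\end{document}
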